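# Minimal intervals are maximal pairs: a short proof of Anguelov's theorem on the Dedekind completion of C(X)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anguelov proved that the finite Hausdorff continuous interval functions on any topological space form a Dedekind complete ordered set, and he identified the Dedekind completions of $C(X)$ and $C_b(X)$ inside it. We derive the completeness and both identifications from one observation. Hausdorff continuous functions are the minimal closed interval functions, Dedekind cuts are the maximal pairs $A\le B$, and the closed interval functions, with inclusion reversed, are cofinal among such pairs. The proof is self-contained. It uses no normal functions, no composition of Baire operators and no uniqueness theorem for completions.

## 1. The theorem

Let $X$ be a topological space. Write $C(X)$ for the continuous real functions on $X$ and $C_b(X)$ for the bounded ones. We abbreviate lower and upper semicontinuous to lsc and usc. For sets of functions, $\sup$ and $\inf$ are always pointwise, and $A\le B$ means that $p\le q$ for all $p\in A$ and $q\in B$.

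An *interval function* is $f=[\underline f,\overline f]$, where $\underline f,\overline f:X\to[-\infty,\infty]$ and $\underline f\le\overline f$. A real function $h$ is identified with $[h,h]$. Interval functions carry two partial orders:

$$
f\le g\iff \underline f\le\underline g\ \text{ and }\ \overline f\le\overline g,
\qquad\qquad
f\subseteq g\iff \underline g\le\underline f\ \text{ and }\ \overline f\le\overline g .
$$

With $V$ ranging over the open neighbourhoods of $x$, the Baire operators and the graph completion are

$$
Ih(x)=\sup_V\inf_{y\in V}h(y),\qquad Sh(x)=\inf_V\sup_{y\in V}h(y),\qquad F(g)=[I\underline g,\,S\overline g].
$$

Following [1, 11], $f$ is *Hausdorff continuous* (H-continuous) if $F(g)=f$ for every interval function $g\subseteq f$. We write:

- $\mathbb H_{ft}(X)$ for the H-continuous functions with real-valued endpoints;
- $\mathbb H_{cm}(X)$ for those with a minorant and a majorant in $C(X)$;
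- $\mathbb H_b(X)$ for the bounded ones.

These three sets are ordered by $\le$.

An ordered set is *Dedekind complete* if every nonempty subset that is bounded above has a least upper bound, and dually. The Dedekind completion $E^\#$ of an ordered set $E$ is its set of cuts, recalled in §3.2.

**Theorem** (Anguelov [1]).

**(a)** *For every topological space $X$, the set $\mathbb H_{ft}(X)$ is Dedekind complete. Consequently, so are $\mathbb H_{cm}(X)$ and $\mathbb H_b(X)$, and $\mathbb H_{ft}(X)$ contains Dedekind completions of $C(X)$ and $C_b(X)$.*

**(b)** *If $X$ is completely regular, there are order isomorphisms*

$$
C(X)^\#\cong\mathbb H_{cm}(X),\qquad C_b(X)^\#\cong\mathbb H_b(X)
$$

*that restrict to the identity on $C(X)$ and $C_b(X)$, respectively.*

**(c)** *If $X$ is a metric space, then $\mathbb H_{cm}(X)=\mathbb H_{ft}(X)$. Hence $C(X)^\#\cong\mathbb H_{ft}(X)$.*

## 2. Earlier work and what is new

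For completely regular $X$, Dilworth [6] represented $C_b(X)^\#$ by normal semicontinuous functions. In the lsc version, these are the solutions of $ISh=h$. Horn [8] gave a simpler proof and treated $C(X)$.

Anguelov [1] proved the theorem above through Sendov's endpoint equations $S\underline f=\overline f$ and $I\overline f=\underline f$, together with an explicit construction of suprema. The survey [2] uses the same construction. Dăneţ [4] deduced the completion from Horn's theorem, and in [5] he showed that H-continuous functions on a completely regular space correspond to cuts in $C(X)$. Mozo Carollo, Gutiérrez García and Picado [10] gave a pointfree treatment.

The theorem and the correspondence with cuts are therefore known. The contribution here is the proof, which makes two changes.

1. The correspondence follows from the fact that **a cofinal subset of a poset has the same maximal elements as the poset**. We never construct an H-continuous function by regularization or verify endpoint equations.
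2. We allow the two halves of a cut to come from different sets of functions. Completeness on an arbitrary space then becomes the case of the same lemma in which the hypothesis holds trivially.

The other ingredients are standard, and we prove them all. The description of H-continuity by minimality appears in [3, §5]. Cuts in ordered sets are due to MacNeille [9]. Their two-set form is Birkhoff's polarity construction, and viewing them as maximal pairs is familiar from formal concept analysis [7]. The bump function in (b) and the classical Lipschitz envelope in (c) are trimmed versions of those in [1, Theorems 10 and 11].

## 3. The proof

### 3.1. H-continuous means minimal

Call $f$ *closed* if $\underline f$ is lsc and $\overline f$ is usc.

Recall that $Ih$ is the greatest lsc minorant of $h$. Indeed, $Ih\le h$; the set $\{Ih>t\}$ is the union of the open sets $V$ with $\inf_V h>t$; and an lsc function $l\le h$ satisfies $l=Il\le Ih$. Dually, $Sh$ is the least usc majorant. So $F(g)$ is the smallest closed interval function containing $g$. It follows that

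> *the H-continuous functions are exactly the closed interval functions that are minimal under inclusion.*

In detail, if $f$ is H-continuous, then $f=F(f)$ is closed, and every closed $g\subseteq f$ satisfies $g=F(g)=f$. Conversely, if $f$ is minimal closed and $g\subseteq f$, then $F(g)\subseteq f$, so $F(g)=f$. In particular, continuous real functions are H-continuous.

### 3.2. Cut means maximal

Fix sets $P,Q$ of real functions on $X$. A *pair* $(A,B)$ consists of nonempty sets $A\subseteq P$ and $B\subseteq Q$ with $A\le B$. A *cut* is a pair that is maximal under inclusion of both components. This says that nothing can be added to either side:

$$
A=\{p\in P:p\le B\},\qquad B=\{q\in Q:A\le q\}.
$$

For cuts, put $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. Each of these inclusions implies the other.

When $P=Q=E$, the ordered set of cuts is by definition $E^\#$. An element $e\in E$ is identified with the cut $(\{p\in E:p\le e\},\{q\in E:e\le q\})$.

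*For any $P,Q$, the cuts are Dedekind complete.* Let $(A_i,B_i)$ be a nonempty family of cuts with an upper bound. Then $B=\bigcap_iB_i$ is nonempty, and $A=\{p\in P:p\le B\}$ contains every $A_i$. Any $q\in Q$ above $A$ therefore lies in every $B_i$, so $(A,B)$ is a cut. It is the least upper bound, because the upper bounds are the cuts $(A',B')$ with $B'\subseteq B$. Greatest lower bounds are symmetric.

### 3.3. Minimal equals maximal

A subset $D$ of a poset $Z$ is *cofinal* if every element of $Z$ lies below an element of $D$. In that case $D$ and $Z$ have the same maximal elements. A maximal element of $Z$ must belong to $D$. Conversely, if $d$ is maximal in $D$ and $d\le z$, choose $d'\in D$ with $z\le d'$; then $d=d'$, so $d=z$.

**Lemma.** *Let $P$ be a set of real lsc functions and $Q$ a set of real usc functions. Let $K$ be the set of closed interval functions $f$ for which*

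$$
A_f=\{p\in P:p\le\underline f\}\qquad\text{and}\qquad B_f=\{q\in Q:\overline f\le q\}
$$

*are both nonempty. Suppose that*

$$
f=[\sup A_f,\ \inf B_f]\qquad\text{for every }f\in K. \tag{1}
$$

*Then $f\mapsto(A_f,B_f)$ is an order isomorphism from the H-continuous members of $K$ onto the cuts.*

**Proof.** By (1), for $f,g\in K$,

$$
\underline f\le\underline g\iff A_f\subseteq A_g,
\qquad\qquad
\overline f\le\overline g\iff B_f\supseteq B_g. \tag{2}
$$

So the map identifies $(K,\supseteq)$ with a subposet of the pairs under inclusion.

This subposet is cofinal. Given a pair $(A,B)$, put $f=[\sup A,\inf B]$. This interval function is closed, since a supremum of lsc functions is lsc and an infimum of usc functions is usc. Also $A\subseteq A_f$ and $B\subseteq B_f$, so $f\in K$ and its pair contains $(A,B)$.

Hence the maximal pairs correspond bijectively to the minimal members of $K$. Every closed function contained in a member of $K$ is again in $K$. By §3.1, the minimal members of $K$ are therefore its H-continuous members. By (2), the bijection preserves and reflects $\le$. ∎

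### 3.4. Proof of the theorem

**(a)** Let $P$ consist of all real lsc functions and $Q$ of all real usc functions. Then $K$ is the set of closed interval functions with real-valued endpoints. Condition (1) holds because $\underline f\in A_f$ and $\overline f\in B_f$. So $\mathbb H_{ft}(X)$ is isomorphic to the ordered set of cuts, which is Dedekind complete.

The two consequences are formal. An H-continuous function lying between two members of $\mathbb H_{cm}(X)$ belongs to $\mathbb H_{cm}(X)$, and likewise for $\mathbb H_b(X)$. So both sets inherit Dedekind completeness.

For $E=C(X)$ or $E=C_b(X)$, send $(A,B)\in E^\#$ to the least upper bound $\bigvee A$ in $\mathbb H_{ft}(X)$. This map fixes $E$ and preserves order. It also reflects order, since $\bigvee A\le\bigvee A'$ gives $A\le B'$, that is, $A\subseteq A'$.

**(b)** Take $P=Q=E$, where $E$ is $C(X)$ or $C_b(X)$. The H-continuous members of $K$ form $\mathbb H_{cm}(X)$ or $\mathbb H_b(X)$, respectively. The map in the lemma sends each $e\in E$ to its own cut, so it remains only to check (1).

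Let $f\in K$, $\varphi\in A_f$ and $x\in X$, and let $t<\underline f(x)$ be real. The set $U=\{\underline f>t\}$ is an open neighbourhood of $x$. Complete regularity gives a continuous $\theta:X\to[0,1]$ with $\theta(x)=1$ and $\theta=0$ off $U$. Put

$$
p=(1-\theta)\varphi+\theta t\in E .
$$

On $U$, both $\varphi$ and $t$ are at most $\underline f$. Off $U$, we have $p=\varphi$. Thus $p\in A_f$ and $p(x)=t$. This proves $\sup A_f=\underline f$. Changing signs gives $\inf B_f=\overline f$.

**(c)** Let $\rho$ be the metric and let $f\in\mathbb H_{ft}(X)$. The function $w=\max(1,\overline f,-\underline f)$ is real-valued and usc. Put

$$
r(x)=\inf_{y\in X}\Bigl(\rho(x,y)+\frac1{w(y)}\Bigr).
$$

As an infimum of nonnegative 1-Lipschitz functions, $r$ is 1-Lipschitz. Taking $y=x$ gives $r\le1/w$.

For each $x$, upper semicontinuity gives $\delta>0$ such that $w(y)<w(x)+1$ whenever $\rho(x,y)<\delta$. Hence

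$$
r(x)\ge\min\Bigl(\delta,\frac1{w(x)+1}\Bigr)>0.
$$

So $1/r$ is continuous and $-1/r\le f\le1/r$, which means $f\in\mathbb H_{cm}(X)$. Metric spaces are completely regular, so (b) gives the last assertion. ∎

## 4. Comparison with the earlier proofs

The table uses the numbering of the arXiv version of [1].

| Step in [1] | In this proof |
|---|---|
| Characterize H-continuity by the endpoint equations (Theorem 1) | Not needed; minimality is read off the definition |
| Show that $F(S(I(f)))$ and $F(I(S(f)))$ are H-continuous (Theorem 2) | Not needed |
| Regularize a pointwise supremum, then check that it is finite, an upper bound, and least (Theorems 5, 6) | An intersection of sets |
| Prove order density (Theorems 8, 10) | Only the pointwise bump function remains |
| Pass from completeness and density to the completion | Not needed; the lemma gives the isomorphism with the cuts |
| Find continuous bounds on a metric space (Theorem 11) | The same device, with a direct positivity estimate |

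The shortest earlier derivation I know of is the reduction to Horn's theorem in [4]. It is short because Horn's theorem already supplies the completion. A self-contained proof along that route has three tasks:

1. Identify the cuts with normal semicontinuous functions.
2. Identify normal functions with H-continuous functions through the endpoint equations.
3. Prove (a) separately, since on a general space $C(X)$ may contain only constants.

Here the lemma of §3.3 does the work of all three, and the intermediate class of normal functions disappears.

The lemma's hypothesis conceals nothing. In (a) it holds trivially. In (b) it is equivalent to complete regularity: for $U$ open and $x\in U$, applying (1) to $[\mathbf 1_U,1]$ gives a continuous function that is positive at $x$ and nonpositive off $U$.

To my knowledge, the cofinality argument has not been used for this theorem before. My step-by-step comparison is with [1] and the completeness proof in [2]. For [4, 5, 6, 8, 10], I rely on their stated results and not on a line-by-line reading.
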